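\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{C\`adl\`ag solutions of the stochastic Cauchy problem\\ driven by a cylindrical L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a linear evolution equation in a Hilbert space, driven by an arbitrary cylindrical L\'evy process, has a solution with c\`adl\`ag paths. For quasi-contractive semigroups the answer is an explicit integral test for the L\'evy measure. For arbitrary semigroups the test remains necessary, and a solution with bounded paths always has a c\`adl\`ag modification. However, the test is no longer sufficient: we construct an equation driven by a standard cylindrical Brownian motion whose solution exists but is unbounded on every interval. We also remove the drift condition and the regularity assumption from the existence and uniqueness theorem of Kumar and Riedle, and extend the equivalence of weak and mild solutions to uniformly convex spaces.
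\end{abstract}

\section{Introduction}

A cylindrical L\'evy process need not take values in the space on which it acts, but the solution of an evolution equation driven by it often does. We consider the equation
\begin{equation}\label{SCP}
\mathrm dY(t)=AY(t)\ud t+B\ud L(t),\qquad t\in[0,1],\qquad Y(0)=0.
\end{equation}
Here $L$ is a cylindrical L\'evy process in a Hilbert space $U$, the operator $A$ generates a strongly continuous semigroup $(T(t))_{t\ge0}$ on a Hilbert space $V$, and $B\colon U\to V$ is bounded. A non-zero initial value would only add a continuous orbit.

Kumar and Riedle \cite{KR} proved that \eqref{SCP} has a weak solution if and only if $s\mapsto T(s)B$ is stochastically integrable, which by Riedle \cite{OU} amounts to three conditions on the characteristics of $L$. Their solution is unique among the so-called weakly Bochner regular processes, and its scalar paths $t\mapsto\ip{Y(t)}{v}$ are square integrable. In this work we show that two of the three conditions suffice and that uniqueness requires no regularity. Above all, we find necessary and sufficient conditions under which the solution is c\`adl\`ag in $V$.

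The last problem was posed by Brze\'zniak et al.\ \cite{Brz}, who pointed out that it is open even for diagonal equations; see also Priola and Zabczyk \cite{PrZ}. If the noise takes values in $V$ and the semigroup is quasi-contractive, that is $\|T(t)\|\le e^{\omega t}$ for some $\omega$, the paths are c\`adl\`ag by Kotelenez's inequality \cite{Kot}. Peszat and Zabczyk \cite{PZ} obtained sufficient conditions for noise in a larger space. The obstructions found in \cite{Brz,KR,LZ16,PZ} are jumps outside $V$ or too many large jumps. Liu and Zhai \cite{LZ12,LZ16} gave characterisations for stable and semistable noise with independent coordinates, and Bednorz, G{\l}owienko and Talarczyk \cite{BGT} settled the corresponding scalar problem in the diagonal stable case. The recent integration theory of \cite{BR} is built for Hilbert--Schmidt integrands; see \cite{BCJR} for non-linear equations. To our knowledge, no criterion for general noise was known.

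Our main result, Theorem \ref{main}, gives such a criterion for all quasi-contractive semigroups. If the solution exists, it has a c\`adl\`ag modification if and only if the jumps of $BL$ lie in $V$ and their intensity $\nu$ satisfies
\[
\int_a^b\nu\big(x:\ k\|T(s)x\|^2>\rho(c)-\rho(a)\big)\ud s\le k\,(b/c)^{1/k}
\]
for some non-decreasing function $\rho\ge0$, all $k\in\N$ and all small $a<b\le c$. The test detects a further obstruction, namely the accumulation of small jumps over infinitely many time scales. For example, the heat equation on an interval, with independent compensated Poisson processes of non-increasing amplitudes $\sigma_n$ acting on the eigenfunctions, has a c\`adl\`ag solution precisely if $\sum\sigma_n^2/(n\log n)<\infty$.

One would like the same criterion for every semigroup. The test is always necessary, and it is sufficient under a mild rate condition, but Theorem \ref{gauss} shows that it is not sufficient in general. There the noise is a standard cylindrical Brownian motion, $B=\mathrm{Id}$ and $\int_0^1\|T(t)\|_{\rm HS}^2\ud t<\infty$, and yet the solution is unbounded on every interval. The known discontinuous examples are of a different kind: those of Iscoe et al.\ \cite{Iscoe} are diagonal and correspond to unbounded $B$, and those of Veraar and van Winden \cite{VvW} need a random integrand. For positive results in the Gaussian case see \cite{DKZ,MS,VvW}. We do not obtain an exact deterministic criterion for semigroups that are not quasi-contractive.

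Section \ref{prel} fixes the notation, and Section \ref{cauchy} treats existence and uniqueness. In Section \ref{cadlag} we state the main result, give examples and prove necessity. Sufficiency is proved in Section \ref{suff}, and Section \ref{irreg} contains the counterexamples.

\section{Preliminaries}\label{prel}

All spaces are real and separable. They are Hilbert spaces unless we say otherwise. We put $K:=\sup_{t\le1}\|T(t)\|$, and $C$ denotes deterministic constants which may depend on the equation.

A \emph{cylindrical L\'evy process} in a Banach space $U$ is a family of continuous linear maps $L(t)\colon U^*\to L^0_P(\Omega)$ such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is a L\'evy process for all $u_1,\dots,u_n\in U^*$; see \cite{AR}. We write $Q$ for its Gaussian covariance, $\mu$ for its cylindrical L\'evy measure, and $Ee^{iL(t)u}=e^{t\Psi(u)}$. The symbol $\Psi$ is continuous at $0$ and, being negative definite, satisfies $|\Psi(nu)|\le n^2|\Psi(u)|$. Hence $|\Psi(u)|\le\varepsilon+C_\varepsilon\|u\|^2$ for each $\varepsilon>0$. For step functions $f$ we have $E\exp(i\int f\ud L)=\exp\int\Psi(f(s))\ud s$. The integral therefore extends to a continuous linear map
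\[
L^2([0,1];U^*)\to L^0_P(\Omega),\qquad f\mapsto\int_0^1f\ud L .
\]

We use Nikishin's theorem \cite[Ch.~VI.2]{GR}: if $X$ is a Banach space of type $p>1$ and $S\colon X\to L^0_P(\Omega)$ is non-negative, sublinear and continuous, then $S$ is of weak type $p$ on events of probability arbitrarily close to one. Consequently, there is a probability $\tilde P$ equivalent to $P$ with $\tilde E[Sx]\le C\|x\|$ for all $x\in X$.

In the Hilbert space setting, fix an orthonormal basis $(h_k)$ of $V$ whose span is a core of $A^*$, and identify $V$ with $\ell^2\subseteq\R^\N$. The c\`adl\`ag versions of $Z_k(t):=L(t)B^*h_k$ form a L\'evy process $Z$ in $\R^\N$. The pairs $(s,\Delta Z(s))$ with $\Delta Z(s)\ne0$ are the points of a Poisson random measure $N$ with $\sigma$-finite intensity $\mathrm ds\,\nu(\mathrm dx)$. We say that \emph{the jumps lie in $V$} if $\nu$ is concentrated on $V$. In this case the jumps of $L(\cdot)B^*v$ are $\ip{\Delta Z}{v}$ for every $v\in V$, since real L\'evy processes that tend to zero in probability do so locally uniformly. Thus $\nu$ is the Borel extension of $\mu\circ B^{-1}$ to $V\setminus\{0\}$ and does not depend on the basis.

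If moreover $\nu(\|x\|>r)<\infty$, the jumps of norm larger than $r$ form a compound Poisson process in $V$. Removing them leaves an independent cylindrical L\'evy process, and changes the solution by a finite sum of terms $\1_{\{s\le t\}}T(t-s)x$.

\section{Cauchy Problem}\label{cauchy}

\begin{defn}
A jointly measurable $V$-valued process $Y$ is a \emph{weak solution} of \eqref{SCP} if, for each $v\in\mathcal D(A^*)$, the function $\ip{Y(\cdot)}{A^*v}$ is a.s.\ integrable and, for each $t$, a.s.
\begin{equation}\label{weak}
\ip{Y(t)}{v}=\int_0^t\ip{Y(s)}{A^*v}\ud s+L(t)B^*v .
\end{equation}
A $V$-valued process $Y$ is a \emph{mild solution} if, for each $v\in V^*$ and each $t$, a.s.
\begin{equation}\label{mild}
\ip{Y(t)}{v}=\int_0^tB^*T^*(t-s)v\ud L(s).
\end{equation}
\end{defn}

\begin{thm}\label{exist}
Let $U$ and $V$ be uniformly convex Banach spaces. A measurable process is a weak solution if and only if it is a mild solution, and every mild solution has a progressively measurable modification. In particular, weak solutions are unique up to modification. If $U$ and $V$ are Hilbert spaces, a solution exists if and only if
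\begin{gather}
\int_0^1\tr\big[T(s)BQB^*T^*(s)\big]\ud s<\infty,\label{c1}\\
\lim_{m\to\infty}\sup_{n\ge m}\int_0^1\int_U\Big(\sum_{k=m}^n\ip{T(s)Bu}{h_k}^2\wedge1\Big)\mu(\mathrm du)\ud s=0.\label{c2}
\end{gather}
\end{thm}

\begin{proof}
The spaces $V^*$ and $L^2([0,1];U^*)$ are reflexive and have type larger than $1$. Let $Y$ be a weak solution or a measurable mild solution. We claim that, for some $\tilde P$ equivalent to $P$,
\begin{equation}\label{nik}
\tilde E\Big|\int_0^1f\ud L\Big|\le C\|f\|_{L^2},\qquad \tilde E\int_0^1|\ip{Y(s)}{w}|\ud s\le C\|w\|.
\end{equation}
For a mild solution, Nikishin's theorem gives the first bound, and it implies the second. For a weak solution, \eqref{weak} shows that $\ip{Y(\cdot)}{v}$ is a.s.\ integrable for $v\in\mathcal D(A^*)$. Since $\lambda-A^*$ is onto for large $\lambda$, the same holds for all $w\in V^*$. By the closed graph theorem, $w\mapsto\ip{Y(\cdot)}{w}$ is continuous from $V^*$ to $L^0_P(\Omega;L^1[0,1])$. Now apply Nikishin's theorem to $S(f,w)=|\int f\ud L|+\int|\ip{Y}{w}|\ud s$.

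Let $\zeta$ be a bounded random variable. By \eqref{nik} there is $z\in L^2([0,1];U)$ with $\tilde E[\zeta\int f\ud L]=\int\ip{z}{f}\ud s$ for all $f$. By Ball's theorem \cite{Ball}, $y(t):=\int_0^tT(t-s)Bz(s)\ud s$ is the unique continuous weak solution of $y'=Ay+Bz$, $y(0)=0$.

If $Y$ is mild, then $\tilde E[\zeta\ip{Y(t)}{w}]=\ip{y(t)}{w}$. So \eqref{weak} holds after multiplying by $\zeta$ and taking expectations, and $\zeta$ is arbitrary.

If $Y$ is weak, define a bounded, weakly continuous function $u\colon[0,1]\to V$ by
\[
\ip{u(t)}{w}=\int_0^t\big(\tilde E[\zeta\ip{Y(s)}{w}]-\ip{y(s)}{w}\big)\ud s .
\]
For $v\in\mathcal D(A^*)$, \eqref{weak} gives $\tilde E[\zeta\ip{Y(t)}{v}]-\ip{y(t)}{v}=\ip{u(t)}{A^*v}$. Integrating twice, we see that the primitive of $u$ is a continuous weak solution of the homogeneous equation. Hence $u=0$. This proves \eqref{mild} for $v\in\mathcal D(A^*)$, and by density for all $v$.

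The processes \eqref{mild} are adapted and stochastically continuous, so they have progressively measurable modifications. Choose these along a sequence $(v_k)$ separating the points of $V$. As $x\mapsto(\ip{x}{v_k})_k$ has Borel range and Borel inverse, they define a progressively measurable modification of $Y$.

Now let $U$ and $V$ be Hilbert spaces. A progressively measurable mild solution satisfies $\tilde E\int|\ip{Y(s)}{g(s)}|\ud s\le C\|g\|_\infty$ for continuous $g$. It is therefore weakly Bochner regular in the sense of \cite{KR}, and \eqref{c1}, \eqref{c2} follow from \cite[Th.~4.7]{KR} and \cite{OU}.

Conversely, assume \eqref{c1} and \eqref{c2}, and fix $t$. Let $Xv$ be the right side of \eqref{mild}, and define $X'$ from an independent copy $L'$. The drift characteristic of $L-L'$ vanishes, and then \eqref{c1} and \eqref{c2} are the whole integrability criterion of \cite{OU}. Hence $\sum_k(Xh_k-X'h_k)^2<\infty$ a.s. By Fubini's theorem there are constants $c_k$ such that $\xi:=(Xh_k-c_k)_k\in\ell^2$ a.s. The continuous map $v\mapsto Xv-\ip{\xi}{v}$ is deterministic on the span of $(h_k)$, so it equals $\ip{c}{v}$ for some $c\in V$. Thus $Y(t):=\xi+c$ satisfies \eqref{mild}.
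\end{proof}

\begin{remark}
By \eqref{nik}, the stochastic integral is a bounded operator into $L^1_{\tilde P}(\Omega)$ and commutes with Bochner integrals. The interchange of integrals in \cite[Th.~3.1]{KR} is therefore valid for all $g\in L^1_\eta(S;L^2([0,1];U^*))$.
\end{remark}

\section{C\`adl\`ag Solutions}\label{cadlag}

If the jumps lie in $V$, we define
\begin{gather*}
F_{a,b}(y):=\int_a^b\nu\big(x:\|T(s)x\|^2>y\big)\ud s,\\
\Lambda(c):=\int_0^c\Big(\tr\big[T(s)BQB^*T^*(s)\big]+\int_V\big(\|T(s)x\|^2\wedge1\big)\nu(\mathrm dx)\Big)\ud s .
\end{gather*}
Conditions \eqref{c1} and \eqref{c2} then say that $\Lambda(1)<\infty$. We say that \emph{the test holds} if the jumps lie in $V$ and there are $c_0\in(0,1]$ and a non-decreasing function $\rho\colon(0,c_0]\to[0,\infty)$ such that
\begin{equation}\label{test}
F_{a,b}\Big(\frac{\rho(c)-\rho(a)}k\Big)\le k\Big(\frac bc\Big)^{1/k}\qquad\text{for all }k\in\N,\ 0<a<b\le c\le c_0 .
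\end{equation}

\begin{thm}\label{main}
\begin{enumerate}[{\rm(a)}]
\item If $T$ is quasi-contractive, then \eqref{SCP} has a weak solution with c\`adl\`ag paths in $V$ if and only if \eqref{c1}, \eqref{c2} and the test hold.
\item These conditions are necessary for every semigroup.
\item They are sufficient for every semigroup if, for some $\gamma>1$,
\[
\rho(c)+\Lambda(c)=O\big((\log\log(1/c))^{-\gamma}\big)\qquad\text{as }c\to0 .
\]
\end{enumerate}
For sufficiency in {\rm(a)} and {\rm(c)} it is enough to verify \eqref{test} for $b\le2c^{3/2}$.
\end{thm}

Both sides of (a) are unchanged if we pass to an equivalent Hilbert norm. Part (a) thus also covers semigroups that are similar to quasi-contractive ones.

The next theorem needs no assumption on the semigroup. A function $f$ is called \emph{weakly c\`adl\`ag} if $\ip{f}{v}$ is c\`adl\`ag for all $v\in V$.

\begin{thm}\label{equiv}
For a weak solution $Y$ the following are equivalent:
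\begin{enumerate}[{\rm(a)}]
\item $Y$ has a modification with c\`adl\`ag paths;
\item $Y$ has a modification with weakly c\`adl\`ag paths;
\item $\sup_{t\in\Q\cap[0,1]}\|Y(t)\|<\infty$ a.s.;
\item the jumps lie in $V$ and $\alpha:=\limsup_{\Q\ni t\downarrow0}\|Y(t)\|<\infty$ a.s.
\end{enumerate}
If the jumps lie in $V$ and these statements fail, then every modification of $Y$ is a.s.\ unbounded on every interval.
\end{thm}

Before proving the theorems we show how the test is applied.

\begin{cor}\label{cor}
Assume that a weak solution exists, that the jumps lie in $V$, and that
\begin{equation}\label{expo}
\int_V\exp(-\|x\|^{-\beta})\,\nu(\mathrm dx)<\infty\qquad\text{for some }\beta\in(0,2).
\end{equation}
If $T$ is quasi-contractive, or if $\Lambda(c)=O((\log\log(1/c))^{-\gamma})$ for some $\gamma>1$, then the solution has a c\`adl\`ag modification. In particular, this holds for every semigroup if $BL$ is a $V$-valued L\'evy process.
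\end{cor}

\begin{proof}
Choose $\eta>0$ with $(1+\eta)\beta<2$ and put $\rho(c):=e\Lambda(c)+(\log(1/c))^{-\eta}$. Let $c$ be small and $a<b\le2c^{3/2}$. Write $\ell=\log(1/c)$, $p=\log(c/b)\ge\ell/3$ and $d=\rho(c)-\rho(a)$. Then
\[
e\big(\Lambda(b)-\Lambda(a)\big)+C^{-1}\ell^{-\eta}\le d\le1 .
\]
We need $F_{a,b}(d/k)\le ke^{-p/k}$. For $k\ge p$, Markov's inequality gives $F_{a,b}(d/k)\le k/e$. For $k<p$, \eqref{expo} gives
\[
\log F_{a,b}(d/k)\le C+C(k\ell^\eta)^{\beta/2}-\ell-p .
\]
If $k=1$, the first two terms are $o(\ell)$, so the right side is at most $-p$. If $2\le k<p$, they are $o(p)$, so the right side is at most $-p/2$. Finally, a $V$-valued L\'evy process satisfies \eqref{expo} and $\Lambda(c)\le Cc$.
\end{proof}

\begin{example}\label{heat}
Let $U=V$, $B=\mathrm{Id}$, $T(t)h_n=e^{-\lambda_nt}h_n$ and $L(t)u=\sum_n\sigma_n\ip{u}{h_n}\Pi_n(t)$. Here $(\sigma_n)$ is bounded and the $\Pi_n$ are independent compensated Poisson processes of rate one. Then $\nu=\sum_{\sigma_n\neq0}\delta_{\sigma_nh_n}$, and a solution exists if $\sum\sigma_n^2/\lambda_n<\infty$. Take $\lambda_n=n^2$ and let $\sigma_n>0$ be non-increasing. We claim that the solution has a c\`adl\`ag modification if and only if
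\begin{equation}\label{heatcond}
\sum_{n\ge2}\frac{\sigma_n^2}{n\log n}<\infty .
\end{equation}
For comparison, $L$ takes values in $V$ only if $\sum\sigma_n^2<\infty$, and \cite[Th.~5.3]{KR} applies only if $\sigma_n\not\to0$.

Suppose that the test holds, and take $k=1$, $b=m^{-2}$, $a=b/2$ and $c=4/m$. For $y<e^{-2}\sigma_m^2$ we have $F_{a,b}(y)\ge mb/2>b/c$. Hence $\rho(c)-\rho(a)\ge e^{-2}\sigma_m^2$. Along $m_j=2^{3^j}$ the intervals $(a,c)$ are eventually disjoint. So $\sum_j\sigma_{m_j}^2<\infty$, which implies \eqref{heatcond}.

Conversely, assume \eqref{heatcond} and put
\[
\rho(c):=c+10\int_0^c\sigma^2_{\lfloor s^{-1/2}\rfloor}\frac{\mathrm ds}{s\log(1/s)} .
\]
For small $c$ and $a<b\le2c^{3/2}$, integration over $[c^{5/4},c]$ shows that $d:=\rho(c)-\rho(a)\ge b+2\sigma^2_{\lfloor1/c\rfloor}$. If $k\le2$, only indices $n\le1/c$ contribute, and $F_{a,b}(d/k)\le b/c$. If $k\ge3$, then $F_{a,b}(d/k)\le(2b\log(k\sigma_1^2/b))^{1/2}\le kb^{1/3}$. Thus \eqref{test} holds.
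\end{example}

\begin{example}
Corollary \ref{cor} fails for $\beta=2$. In the setting of Example \ref{heat} take $\lambda_n=n$, $m_j=2^{4^j}$ and $\ell_j=\log m_j$. Let $\sigma_n^2=1/(2\ell_j)$ for $m_j<n\le2m_j$, and $\sigma_n=0$ otherwise. A solution exists, and \eqref{expo} holds with $\beta=2$. Choose $b=1/m_j$, $a=b/2$, $c=b^{1/2}$ and $k=\lfloor\ell_j/(2\log\ell_j)\rfloor$. For large $j$ and $y<e^{-4}/(2\ell_j)$ we have $F_{a,b}(y)\ge1/2>k(b/c)^{1/k}$. The test would thus require $\rho(c)-\rho(a)\ge1/(Cj)$ on disjoint intervals, which is impossible.
\end{example}

\begin{proof}[Proof of Theorem \ref{equiv}]
As in \cite{Brz,LZ12}, we compare the jumps of the solution with those of the noise. Put
\begin{equation}\label{coord}
\hat Y_k(t):=\int_0^t\ip{Y(s)}{A^*h_k}\ud s+Z_k(t).
\end{equation}
The process $\hat Y=(\hat Y_k)$ is a modification of $Y$ which is c\`adl\`ag in $\R^\N$ and has the same jumps as $Z$. By Theorem \ref{exist} it is adapted to the augmented filtration of $Z$. The $\ell^2$-norm is lower semicontinuous on $\R^\N$.

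Clearly (a) implies (b), and (b) implies (c) by the uniform boundedness principle. Under (c), $\hat Y$ and its left limits are bounded in $\ell^2$ on $[0,1)$, which gives (d).

By the zero-one law, $\alpha$ is a.s.\ a constant. For rational $s<1$ we have $Y(s+t)=T(t)Y(s)+Y_s(t)$, where $Y_s$ is the solution driven by the shifted noise. If $\alpha=\infty$, then $Y$ is therefore unbounded on the rational points of every interval. This proves the last assertion, once we know that (d) implies (a).

Assume (d). As $\Q\ni t\downarrow0$, the vectors $Y_s(t)$ stay bounded and their coordinates tend to zero, so they tend to zero weakly. Hence, a.s.\ for all rational $s<1$,
\[
\limsup_{\Q\ni t\downarrow0}\|Y(s+t)\|^2=\|Y(s)\|^2+\alpha^2 .
\]
Taking the upper limit as $s\downarrow0$ gives $\alpha^2\ge2\alpha^2$. Thus $\alpha=0$.

Fix $\varepsilon>0$. The stopping time $\sigma:=\inf\{t:\|\hat Y(t)\|>\varepsilon\}\wedge1$ is then a.s.\ positive, and $\hat Y(\sigma)=\hat Y(\sigma-)+\Delta Z(\sigma)\in V$. Let $\tau_0=0$. Construct $(\hat Y^n,\sigma^n)$ in the same way from $Z(\tau_n+\cdot)-Z(\tau_n)$, and put $\tau_{n+1}=\tau_n+\sigma^n$. The $\sigma^n$ are independent and identically distributed, so $\tau_n\to\infty$. Define $\tilde Y(0)=0$ and
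\[
\tilde Y(t):=T(t-\tau_n)\tilde Y(\tau_n)+\hat Y^n(t-\tau_n)\qquad\text{for }\tau_n\le t\le\tau_{n+1}.
\]
This process has bounded paths on $[0,1]$. By \eqref{coord} it satisfies \eqref{weak} for $v=h_k$, and hence for all $v\in\mathcal D(A^*)$, because the $h_k$ span a core. By Theorem \ref{exist} it is a modification of $Y$. Its coordinates are c\`adl\`ag, so it is indistinguishable from $\hat Y$. Consequently, $\hat Y$ is uniformly within $\varepsilon$ of the c\`adl\`ag function that equals $T(t-\tau_n)\tilde Y(\tau_n)$ on $[\tau_n,\tau_{n+1})$. As $\varepsilon$ is arbitrary, $\hat Y$ is c\`adl\`ag in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $Y$ be a c\`adl\`ag solution. Theorem \ref{exist} gives \eqref{c1} and \eqref{c2}. Since $Y$ and $Z$ have the same jumps, these lie in $V$, and $\nu(\|x\|>r)<\infty$ for all $r>0$.

\emph{Step 1.} We show that
\[
R:=\sup_{t\in\Q\cap[0,1]}\ \sum_{(s,x)\in N,\ s\le t}\|T(t-s)x\|^2<\infty\quad\text{a.s.}
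\]
Let $(Y',N')$ be an independent copy of $(Y,N)$. Define $R_r$ like $R$, but from the points $(s_i,x_i)$ of $N+N'$ with $\|x_i\|>r$. Conditionally on these points,
\[
Y(t)-Y'(t)=w+\sum_{s_i\le t}\varepsilon_iT(t-s_i)x_i ,
\]
where the $\varepsilon_i$ are independent symmetric signs and $w$ is independent of them. Rademacher sums $\xi$ in a Hilbert space satisfy $E\|\xi\|^4\le3(E\|\xi\|^2)^2$. On $\{R_r>2\lambda\}$ choose a rational $t$ at which the sum defining $R_r$ exceeds $2\lambda$. Conditioning also on $w$, and giving it an extra sign, we obtain from the Paley--Zygmund inequality that
\[
P(R_r>2\lambda)\le12\,P\Big(\sup_t\|Y(t)-Y'(t)\|^2>\lambda\Big).
\]
Let $r\to0$ and then $\lambda\to\infty$.

\emph{Step 2.} Call $(a,b,c,k,y)$ \emph{admissible} if $0<a<b\le c\le1$, $k\in\N$, $y>0$ and $F_{a,b}(y)>k(b/c)^{1/k}$. Let $\rho(c)$ be the supremum of $\sum_nk_ny_n$ over all finite, possibly empty, sequences of admissible tuples with $c_1\le c$ and $c_{n+1}\le a_n$. Then $\rho$ is non-decreasing, and $\rho(c)\ge\rho(a)+ky$ for each admissible tuple. Since $F_{a,b}$ is right-continuous, \eqref{test} follows if $\rho(1)<\infty$.

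Fix such a sequence. We construct nested intervals $(\tau_n,\tau_n+a_n]$, starting with $(0,1]$, where each $\tau_n$ is a stopping time with finitely many values. Given $\tau_{n-1}$, drop the index $n$ from the $n$-th tuple, and put $u_m=\tau_{n-1}+mb$ for $1\le m\le\lfloor c/b\rfloor$. Trial $m$ \emph{succeeds} if $N$ has at least $k$ points with
\[
u_m-b<s\le u_m-a\qquad\text{and}\qquad\|T(u_m-s)x\|^2>y .
\]
Set $\tau_n=u_m-a$ for the first successful $m$, or for the last $m$ if there is none.

The numbers of points in the trials are independent Poisson variables with mean $F_{a,b}(y)$. By the central limit theorem there is $\kappa_0>0$ such that, for every $k$, a Poisson variable with mean $k$ is at least $k$ with probability at least $\kappa_0$. Thinning with probability $(b/c)^{1/k}$ shows that each trial succeeds with probability at least $\kappa_0b/c$. There are at least $c/(2b)$ trials. So the event $A_n$ that one of them succeeds has probability at least $\kappa:=1-e^{-\kappa_0/2}$.

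Choose a rational $t$ in the last interval. Every point counted in the chosen trial of stage $n$ satisfies $s<t\le u_m$, and hence $K^2\|T(t-s)x\|^2>y_n$. Different stages count different points. Thus $K^2R\ge\sum_nk_ny_n\1_{A_n}$, and it follows that
\[
P\Big(K^2R\ge\frac\kappa2\sum_nk_ny_n\Big)\ge\frac\kappa2 .
\]
By Step 1, the sums $\sum_nk_ny_n$ are bounded, so $\rho(1)<\infty$.
\end{proof}

\section{Sufficiency of the Test}\label{suff}

In this section we assume \eqref{c1}, \eqref{c2}, and the test for $b\le2c^{3/2}$. By Theorem \ref{equiv} it suffices to bound $Y$ on $\Q\cap[0,1]$. The proof is a chaining argument along doubly exponential scales, and we divide it into several steps.

Take $k=1$, $c=c_0$ and $a=b/2\to0$ in \eqref{test}. Fatou's lemma gives $\nu(\|x\|^2>\rho(c_0))\le2/c_0$. After removing these jumps we may assume that $\nu$ has bounded support. Then $v\mapsto L(1)B^*v$ maps $V$ into $L^2_P(\Omega)$, and it is bounded by the closed graph theorem. Subtracting a drift in $V$, we may assume that the noise is centred. We denote it by $Z$ and let it vanish at negative times. Its covariance $\Sigma=BQB^*+\int x\otimes x\,\nu(\mathrm dx)$ is a bounded operator, and
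\[
\phi(s):=\tr[T(s)\Sigma T^*(s)]\qquad\text{satisfies}\qquad\int_0^c\phi(s)\ud s\le C\Lambda(c).
\]

Let $H$ be a Hilbert space, and let $\Phi(s)\colon V\to H$ be deterministic, strongly measurable contractions with $\int\tr[\Phi\Sigma\Phi^*]\ud s<\infty$. Coordinatewise integration defines a square integrable c\`adl\`ag martingale $\Xi(u)=\int^u\Phi\ud Z$ in $H$. We use the following standard facts; see \cite{Met}. The quadratic variation is
\[
[\Xi](u)=\int^u\tr[\Phi BQB^*\Phi^*]\ud s+\sum_{(s,x)\in N,\ s\le u}\|\Phi(s)x\|^2 ,
\]
and $\|\Xi\|^2=[\Xi]+2\int\ip{\Xi_-}{\mathrm d\Xi}$. For predictable $\eta$, the predictable bracket of $\int\ip{\eta}{\mathrm d\Xi}$ grows at rate at most $\|\Sigma\|\|\eta\|^2$.

The first lemma uses an iteration in the style of Hoffmann-J{\o}rgensen's inequality.

\begin{lemma}\label{self}
If $\Xi$ starts from zero and is defined on an interval of length at most $2\delta$, then
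\[
P\big(\|\Xi(u)\|^2>\delta^{1/2}+2^{11}[\Xi](u)\text{ for some }u\big)\le C\delta^2,
\]
where $C$ depends only on $\|\Sigma\|$.
\end{lemma}

\begin{proof}
On this event there are $u$ and $\lambda=2^i\delta^{1/2}$, with $i\in\N\cup\{0\}$, such that $\|\Xi(u)\|^2>\lambda$ and $[\Xi](u)\le2^{-10}\lambda$. Fix $\lambda$. Let $\sigma$ be the first time that $\|\Xi\|^2$ exceeds $\lambda$, and put $\xi:=\int^{\cdot\wedge\sigma}\ip{\Xi_-}{\mathrm d\Xi}$. If a time $u$ as above exists, then $\xi(\sigma)>\lambda/4$ and all jumps of $\xi$ are at most $\lambda/32$ in modulus.

Consider the successive times at which $\xi$ has moved by at least $\lambda/32$ since the previous such time. Each step then changes $\xi$ by at most $\lambda/16$, so at least four steps occur. The bracket of $\xi$ is at most $2\delta\|\Sigma\|\lambda$. By Doob's inequality each step occurs with conditional probability at most $C\delta/\lambda$. It remains to sum $(C\delta/\lambda)^4$ over $i$.
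\end{proof}

Put $g_x(s):=\sup_{s\le u\le1}\|T(u)x\|^2$. This function is non-increasing in $s$, and $\|T(s)x\|^2\le g_x(s)\le K^2\|T(s)x\|^2$. Replacing $\rho(c)$ by $K^2\rho(c)+c$, we may assume that \eqref{test} holds with $g_x(s)$ in place of $\|T(s)x\|^2$, and that $\rho(c)-\rho(a)\ge c-a$.

Choose $\delta_j=2^{-n_j}$ with $\delta_0\le c_0/16$ and integers $n_{j+1}=\lceil3n_j/2\rceil$. Then
\[
\tfrac12\delta_j^{3/2}\le\delta_{j+1}\le\delta_j^{3/2}\le\tfrac14\delta_j .
\]
For $t\in[0,1]$ define
\[
t_j:=\delta_j\lfloor t/\delta_j\rfloor,\qquad s_j:=t_j-\delta_j,\qquad r_j:=t_j+2\delta_j .
\]
We have $s_j\uparrow t$, $t_j\uparrow t$ and $r_j\downarrow t$. The value of $t_{j+1}$ determines $t_0,\dots,t_j$, and it has at most $2/\delta_{j+1}\le4\delta_j^{-3/2}$ possibilities. If $s_j<s\le s_{j+1}$, then $t_{j+1}-s\in[\delta_{j+1},2\delta_j)$. Let
\begin{gather*}
e_j:=\int_{\delta_{j+1}}^{2\delta_j}\phi(s)\ud s,\qquad z_j:=\rho(\delta_{j-2})-\rho(\delta_{j+2})\quad(j\ge2),\\
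S_j(t):=e_j+\sum_{(s,x)\in N,\ s_j<s\le s_{j+1}}g_x(t_{j+1}-s).
\end{gather*}
By telescoping and bounded overlap,
\begin{equation}\label{tail}
\sum_{i\ge j}(e_i+z_i)\le C\big(\Lambda(2\delta_j)+\rho(\delta_{j-2})\big)<\infty .
\end{equation}

\begin{lemma}\label{shot}
If $\vartheta\in(0,1]$ and $\sum_j(e_j+z_j)^\vartheta<\infty$, then $\sup_t\sum_jS_j(t)^\vartheta<\infty$ a.s.
\end{lemma}

\begin{proof}
Each $S_j$ takes finitely many values, all a.s.\ finite, so we may omit finitely many $j$. For $1\le\ell\le j$ put $d_{\ell,j}:=\rho(\delta_{\ell-1})-\rho(\delta_{j+2})$, and let $y_j:=d_{j,j}\le z_j$. Call a jump term of $S_j(t)$ \emph{small} if it is at most $2y_j$, and \emph{large} otherwise.

\emph{Small terms.} Let $S'_j$ be their sum, for a fixed value of $t_{j+1}$. Put $p=\log(\delta_{j-1}/(2\delta_j))$ and $\theta=p/(2y_j)$. Apply \eqref{test} with $(a,b,c)=(\delta_{j+2},2\delta_j,\delta_{j-1})$. It shows that the set of $(u,x)\in[\delta_{j+1},2\delta_j]\times V$ with $y_j/k<g_x(u)\le2y_j/k$ has measure at most $ke^{-p/k}$. On this set $e^{\theta g}\le e^{p/k}$. Use this for all $k\le p$ that are powers of two. The remaining small values satisfy $\theta g\le1$, and so $e^{\theta g}-1\le2\theta g$. The exponential formula for Poisson sums gives
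\[
\log Ee^{\theta S_j'}\le2p+2\theta K^2e_j .
\]
Hence $P(S_j'>2K^2e_j+16y_j)\le e^{-6p}\le64\,\delta_j^2$. By the Borel--Cantelli lemma, a.s.\ $S_j'\le2K^2e_j+16z_j$ for all large $j$ and all $t$.

\emph{Large terms.} Apply \eqref{test} with $k=1$ and $(a,b,c)=(\delta_{j+2},\delta_{j+1},\delta_{\ell-1})$. Since $g_x$ is non-increasing,
\begin{equation}\label{rare}
\nu\big(x:g_x(\delta_{j+1})>d_{\ell,j}\big)\le2/\delta_{\ell-1}.
\end{equation}
Define
\[
E_\ell:=\{x:\ g_x(\delta_{j+1})>2d_{\ell,j}\text{ for some }j\ge\ell\}.
\]
The numbers $d_{\ell,j}$ lie in $[\delta_{\ell-1}/2,\rho(c_0)]$. Group the indices $j$ according to the value of $\lfloor\log_2d_{\ell,j}\rfloor$; there are at most $C\log(1/\delta_\ell)$ groups. If $j\le j'$ belong to the same group, then $g_x(\delta_{j+1})>2d_{\ell,j}$ implies $g_x(\delta_{j'+1})>d_{\ell,j'}$. By \eqref{rare} and monotone convergence, each group contributes at most $2/\delta_{\ell-1}\le2\delta_\ell^{-2/3}$ to $\nu(E_\ell)$. Thus $\nu(E_\ell)\le C\delta_\ell^{-3/4}$.

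The set $(s_\ell,s_\ell+2\delta_\ell]\times E_\ell$ therefore contains at least five points of $N$ with probability at most $C\delta_\ell^{5/4}$, and $s_\ell$ has at most $2/\delta_\ell$ values. So there is a.s.\ some $\ell_0\ge2$ such that
\begin{equation}\label{four}
N\big((s_\ell,t]\times E_\ell\big)\le4\qquad\text{for all }\ell\ge\ell_0\text{ and all }t .
\end{equation}

Let $(s,x)$ give a large term of $S_j(t)$ with $j\ge\ell_0$. Let $i\in[\ell_0,j]$ be the least index with $g_x(\delta_{j+1})>2d_{i,j}$. The point is counted in \eqref{four} for every $\ell\in[i,j]$. In particular, at most four points have $i=\ell_0$, and their terms are bounded by a constant. If $i>\ell_0$, the term is at most $2d_{i-1,j}\le2\sum_{\ell=i}^jz_\ell$. By \eqref{four}, each $\ell$ is used by at most four points. Hence the $\vartheta$-th powers of all these large terms sum to at most $C+4\sum_\ell(2z_\ell)^\vartheta$. The lemma follows from the subadditivity of $u\mapsto u^\vartheta$.
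\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Since $\log\log(1/\delta_j)$ is comparable to $j$, the sum in \eqref{tail} is $O(j^{-\gamma})$. The Cauchy--Schwarz inequality on the blocks $2^n\le j<2^{n+1}$ gives $\sum_j(e_j+z_j)^{1/2}<\infty$. With $Y=0$ at negative times, we have in $L^2_P(\Omega;V)$
\[
Y(t)=T(t-s_0)Y(s_0)+\sum_{j\ge0}T(t-t_{j+1})\int_{s_j}^{s_{j+1}}T(t_{j+1}-s)\ud Z(s).
\]
Apply Lemma \ref{self} with $\Phi(s)=T(t_{j+1}-s)/K$ for each value of $t_{j+1}$. By the Borel--Cantelli lemma, a.s.\ the $j$-th integral has norm at most $C(\delta_j^{1/4}+S_j(t)^{1/2})$ for all large $j$ and all $t$. The other terms take finitely many values. Lemma \ref{shot} with $\vartheta=1/2$ completes the proof.
\end{proof}

Without a rate the triangle inequality is too crude, and we need the different time scales to be almost orthogonal. We obtain this from the translation representation of a contraction semigroup. Dilations were introduced into the study of stochastic convolutions by Hausenblas and Seidler \cite{HS}; see also \cite{VvW}.

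\begin{proof}[Proof of Theorem \ref{main}(a)]
It remains to prove sufficiency.

\emph{Step 1: dilation.} Choose $\omega>0$ with $\|T(t)\|\le e^{(\omega-1)t}$. Let $H_0$ be the completion of $\mathcal D(A)$ for the Hilbert norm $|x|^2=2\ip{(\omega-A)x}{x}$, and let $H=L^2(\R_+;H_0)$. For $x\in\mathcal D(A)$ and $s\ge0$ define
\[
(G(s)x)(r):=\1_{\{r>s\}}e^{-\omega r}T(r-s)x .
\]
For $r>s$, the square of its $H_0$-norm is $-\frac{\mathrm d}{\mathrm dr}\big(e^{-2\omega r}\|T(r-s)x\|^2\big)$. So $G(s)$ extends to an operator $V\to H$ with
\begin{equation}\label{dil}
\|G(s)x\|=e^{-\omega s}\|x\|,\qquad\1_{(r,\infty)}G(s)=G(r)T(r-s)\quad\text{for }r\ge s .
\end{equation}
The function $\psi(s):=e^{-2\omega s}\phi(s)$ is non-increasing and integrable on $\R_+$, so $\psi(s)\le C/s$. For an interval $I$ lying to the left of an interval $J$, put
\[
M(I,J):=\int_I\1_JG(s)\ud Z(s)\in H .
\]
Intervals of the form $(0,s]$ with $s\le0$ are empty. By \eqref{dil}, for $s'<r<r'$,
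\begin{equation}\label{var}
E\big\|M((0,s'],(r,r'])\big\|^2\le\int_{-\infty}^{s'}\big(\psi(r-s)-\psi(r'-s)\big)\ud s\le C\,\frac{r'-r}{r-s'} .
\end{equation}

\emph{Step 2: decomposition.} For rational $t$ define
\begin{align*}
X_j&:=M\big((0,t],(r_j,\infty)\big)+M\big((0,s_j],(t_j,r_j]\big),\\
D_j&:=M\big((s_j,t],(r_{j+1},r_j]\big)+M\big((s_j,s_{j+1}],(t_{j+1},r_{j+1}]\big),\\
O_j&:=M\big((0,s_{j-2}],(t_{j+1},r_j]\big).
\end{align*}
Then $X_{j+1}=\1_{(t_{j+1},\infty)}X_j+D_j$. The function $D_j$ is supported in $(t_{j+1},r_j]$, and on this interval $X_j=O_j+D_{j-2}+D_{j-1}$. Hence, for $j\ge2$,
\[
\|X_{j+1}\|^2\le\|X_j\|^2+3\|D_j\|^2+\|D_{j-1}\|^2+\|D_{j-2}\|^2+2\ip{O_j}{D_j}.
\]
By \eqref{dil}, $\|X_j\|\ge e^{-\omega r_j}\|T(r_j-t)Y(t)\|$. Summing over $j$ we obtain
\begin{equation}\label{key}
e^{-2\omega t}\|Y(t)\|^2\le\|X_2\|^2+5\sum_{j\ge0}\|D_j\|^2+2\sum_{j\ge2}|\ip{O_j}{D_j}| .
\end{equation}

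Fix a value of $t_{j+1}$. Then $O_j$ does not depend on $t$, and $D_j=\Xi_j(t)$ for the martingale
\[
\Xi_j(u)=\int_{s_j}^u\1_{J_j(s)}G(s)\ud Z(s),\qquad s_j\le u\le t_{j+1}+\delta_{j+1}.
\]
Here $J_j(s)=(t_{j+1},r_j]$ for $s\le s_{j+1}$, and $J_j(s)=(r_{j+1},r_j]$ for $s>s_{j+1}$. The time interval has length at most $2\delta_j$. As $t_{j+1}$ has finitely many values and c\`adl\`ag martingales are bounded on compact intervals, each single term in \eqref{key} is a.s.\ bounded in $t$. The same argument applies to $X_2$.

\emph{Step 3: the cross terms.} The variable $O_j$ is known at time $s_j$. By \eqref{var}, $E\|O_j\|^2\le C\delta_j/\delta_{j-2}$. Doob's inequality gives
\[
E\sup_u\ip{O_j}{\Xi_j(u)}^2\le8\|\Sigma\|\,\delta_j\,E\|O_j\|^2\le C\delta_j^2/\delta_{j-2}.
\]
Sum over the values of $t_{j+1}$ and use $1/\delta_{j-2}\le\delta_j^{-4/9}$. This yields
\[
E\sup_t\ip{O_j}{D_j}^2\le C\delta_j^{\,2-4/9-3/2}=C\delta_j^{1/18}.
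\]
Thus the last series in \eqref{key} is a.s.\ bounded uniformly in $t$.

\emph{Step 4: the diagonal terms.} By Lemma \ref{self} and the Borel--Cantelli lemma, a.s.
\[
\|D_j\|^2\le\delta_j^{1/2}+2^{11}[\Xi_j](t)\qquad\text{for all large }j\text{ and all rational }t .
\]
A time $s\in(s_i,s_{i+1}]$ contributes to $[\Xi_j](t)$ only for $j\le i$. The intervals $J_0(s),\dots,J_i(s)$ are disjoint and contained in $(t_{i+1},\infty)$. By \eqref{dil},
\[
\sum_{j\le i}\|\1_{J_j(s)}G(s)x\|^2\le\|T(t_{i+1}-s)x\|^2\qquad\text{for all }x\in V .
\]
Apply this to the jumps, and to $x=(BQB^*)^{1/2}h_k$ for the Gaussian part. There are a.s.\ no jumps at rational times, so we obtain $\sum_j[\Xi_j](t)\le\sum_iS_i(t)$. By \eqref{tail} and Lemma \ref{shot} with $\vartheta=1$, this sum is a.s.\ bounded in $t$. Now \eqref{key} shows that $Y$ is a.s.\ bounded on $\Q\cap[0,1]$.
\end{proof}

\section{Irregular Solutions}\label{irreg}

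For Gaussian noise the test holds with $\rho=0$. The following theorem therefore shows that quasi-contractivity cannot be dropped from Theorem \ref{main}(a). Conditional bases are a classical source of irregular semigroups \cite{BC}, and they are also used in \cite{VvW}. We combine them with fast rotations.

\begin{thm}\label{gauss}
There is a strongly continuous semigroup on a Hilbert space $V$, with $\int_0^1\|T(t)\|_{\rm HS}^2\ud t<\infty$, which has the following property. If $B=\mathrm{Id}$ and $L$ is a standard cylindrical Brownian motion, then \eqref{SCP} has a weak solution, and every modification of it is a.s.\ unbounded on every interval.
\end{thm}

\begin{proof}
A Hilbert space $E$ of infinite dimension has a normalised conditional Schauder basis; see \cite{AK}. This basis and its biorthogonal system cannot both satisfy an upper $\ell^2$-estimate. By the uniform boundedness principle and a change of signs, we find a normalised basis $(f_j)$ of $E$ and numbers $b_j>0$ with
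\begin{equation}\label{basis}
\sum_jb_j^2<\infty,\qquad\sup_n\Big\|\sum_{j\le n}b_jf_j\Big\|=\infty .
\end{equation}

\emph{Construction.} For integers $d_j$ to be chosen, let $H_j$ be Euclidean spaces of dimension $2d_j-1$, and let $V=E\oplus\bigoplus_jH_j$. The spaces $V_j=\R f_j\oplus H_j$ form a Schauder decomposition of $V$; denote its projections by $P_j$. Identify $V_j$ isometrically with $\mathbb C^{d_j}$, regarded as a real space, so that $f_j=d_j^{-1/2}(1,\dots,1)$. Put $\lambda_j=d_j/b_j^2$ and $\omega_j=8^{d_j}\lambda_j$, and define
\[
U_j(t)z:=\big(e^{2\pi i\,8^{l-1}\lambda_jt}z_l\big)_{l\le d_j},\qquad T(t):=\sum_je^{-\lambda_jt}U_j(t)P_j .
\]
For $z\in V_j$ choose digits $a_l\in\{0,\dots,7\}$ such that the arc $2\pi[a_l,a_l+1)/8$ contains $-\arg z_l$ modulo $2\pi$. Then $u=\lambda_j^{-1}\sum_la_l8^{-l}\in[0,1/\lambda_j]$ satisfies
\begin{equation}\label{align}
\ip{U_j(u)z}{f_j}\ge\tfrac12d_j^{-1/2}\sum_l|z_l| .
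\end{equation}
Consider the continuous processes
\[
Y_j(t):=\int_0^te^{-\lambda_j(t-s)}U_j(t-s)P_j\ud L(s),\qquad\xi_j:=\ip{Y_j}{f_j}.
\]
The law of $\xi_j$ does not depend on the $d_i$ with $i\ne j$. We can therefore choose $d_j$ inductively so large that $\lambda_1\ge4$, $\lambda_j\ge2\omega_{j-1}$ and
\begin{equation}\label{osc}
\sum_{i<j}E\sup\big\{|\xi_i(t)-\xi_i(s)|:\ s,t\in[0,1],\ |t-s|\le2/\lambda_j\big\}\le2^{-j}.
\end{equation}

\emph{The semigroup.} The operators $\sum_je^{-\lambda_jt}P_j$ are uniformly bounded, by summation by parts. They differ from $T(t)$ by at most $C\sum_je^{-\lambda_jt}\min(2,\omega_jt)$. This sum is bounded in $t$. Indeed, the indices with $\omega_jt\le1$ contribute at most $2$, and so does the first index $j_0$ with $\omega_{j_0}t>1$, while $\lambda_jt\ge2^{j-j_0}$ for $j>j_0$. So $T$ is a bounded semigroup. It is strongly continuous on each $V_j$, and hence on $V$. Since $\|T(t)\|_{\rm HS}\le C\sum_jd_j^{1/2}e^{-\lambda_jt}$,
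\[
\int_0^1\|T(t)\|_{\rm HS}^2\ud t\le C\sum_{i,j}b_ib_j\frac{(\lambda_i\lambda_j)^{1/2}}{\lambda_i+\lambda_j}\le C\sum_{i,j}b_ib_j2^{-|i-j|/2}<\infty .
\]
Thus a solution $Y$ exists, and $P_jY=Y_j$.

\emph{Unboundedness.} Fix a unit vector $v\in E$ and put $c_j=\ip{f_j}{v}\in[-1,1]$. We define stopping times with finitely many values, starting from $\tau_0=0$. Given $\tau_{j-1}$, let $\tau'=\tau_{j-1}+1/\lambda_j$ and $z=\pm Y_j(\tau')$, with the sign of $c_j$. Put $\tau_j=\tau'+u$, with $u$ as in \eqref{align}. Then $\tau_j-\tau_{j-1}\le2/\lambda_j$ and $\tau_j\le1$.

For $w\in V_j$ we have $\|P_j^*w\|\ge\|w\|$, because $\ip{P_j^*w}{w}=\|w\|^2$. Given the past at $\tau_{j-1}$, each $\operatorname{Re}z_l$ is therefore Gaussian with variance at least $1/(4\lambda_j)$. Hence $E|z_l|\ge1/(3\lambda_j^{1/2})$. The noise after $\tau'$ is centred, so \eqref{align} gives
\[
E[c_j\xi_j(\tau_j)]\ge|c_j|\,\frac1{2e}\,\frac{d_j^{1/2}}{3\lambda_j^{1/2}}=\frac{|c_j|b_j}{6e}.
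\]
Together with \eqref{osc} this yields
\[
E\sum_{j\le n}c_j\xi_j(\tau_n)\ge\frac1{6e}\sum_{j\le n}|c_j|b_j-1 .
\]
Since $\sum_{j\le n}c_j\xi_j=\ip{\sum_{j\le n}P_jY}{v}$, the left side is at most $C\,E\sup_{t\in\Q\cap[0,1]}\|Y(t)\|$. By \eqref{basis}, the right side is unbounded as $v$ and $n$ vary. So this expectation is infinite. An a.s.\ finite Gaussian supremum is integrable by Fernique's theorem, so statement (c) of Theorem \ref{equiv} fails. The last assertion of that theorem completes the proof.
\end{proof}

Finally, we show that without the test, the square integrability of scalar paths proved in \cite[Th.~5.1]{KR} is optimal, even for contraction semigroups.

\begin{example}
Let $V_n\subseteq L^2([0,1];\mathbb C)$ be the complex span of the periodic functions $e^{2\pi il\theta}$, $1\le l\le2^n$, regarded as a real space. Put $U=V=\bigoplus_nV_n$, $B=\mathrm{Id}$ and $(T^*(t)v)_n=e^{-n^2t}v_n(\cdot+n^2t)$. With independent symmetric signs $\varepsilon_n$ and uniform variables $\theta_n$, define the cylindrical random variable $Xv=\sum_n\varepsilon_n\operatorname{Re}v_n(\theta_n)$. Let $L$ be the compound Poisson process of rate one whose jumps are independent copies of $X$. For $t>0$, the functional $v\mapsto X(T^*(t)v)$ is represented by a vector of squared norm $\sum_n2^ne^{-2n^2t}<\infty$. Hence a solution exists.

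Take $v_n(\theta)=n^{-1}2^{-n/2}\sum_le^{2\pi il\theta}$. Between the first jump time $\tau$ and the second,
\[
\ip{Y(\tau+t)}{v}=\sum_n\varepsilon_ne^{-n^2t}\operatorname{Re}v_n(\theta_n+n^2t).
\]
Fix $p>2$ and $\delta>0$. For $n^{-2}\le\delta$, the $n$-th term has norm at least $C^{-1}n^{-1-2/p}2^{n(1/2-1/p)}$ in $L^p(0,\delta)$, and this tends to infinity. Changing the sign $\varepsilon_n$ shows that the sum lies in any given ball of $L^p(0,\delta)$ with probability at most $1/2$. By the zero-one law it is a.s.\ not in $L^p(0,\delta)$. Thus, a.s.\ on $\{\tau<1\}$, the path $\ip{Y(\cdot)}{v}$ belongs to no space $L^p[0,1]$ with $p>2$.
\end{example}

\end{document}
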